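\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\hat}{\widehat}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the elliptic $L^p$ Carleman estimates near the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the $L^p$ Carleman estimates of Le Balc'h and Thabouti for elliptic operators with Lipschitz coefficients in a half-ball, with Cauchy or Dirichlet data on its flat face. No parametrix is constructed. For each tangential frequency, one of two nearby linear weights keeps the conjugated symbol away from zero, so that the equation can simply be divided by it. The convexity of the Carleman weight pays for the use of both. The Stein--Tomas theorem on the sphere and the Sobolev inequalities are the only substantial results quoted. The proof also lowers the power of the large parameter in front of the $L^2$ trace.
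\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $d\geq3$, and set once and for all
\[
p=\frac{2d}{d+2},\qquad q=\frac{2d}{d-2},\qquad\text{so that}\qquad \frac1p=\frac12+\frac1d,\qquad\frac1q=\frac12-\frac1d .
\]
Consider a solution of $-\dv(A\nabla u)+Vu=f$ in a domain of $\R^d$. Carleman estimates allow one to bound $u$ in terms of its size on a small open set, or of its Cauchy data on a piece of the boundary. When the integrability of $V$ approaches $L^{d/2}$, these estimates have to control $u$ in $L^q$ by a source term in $L^p$.

For compactly supported functions, such estimates were proved for the Laplacian by Jerison and Kenig \cite{JK} with logarithmic weights, and by Kenig, Ruiz and Sogge \cite{KRS} with linear weights. Koch and Tataru \cite{KT} treated Lipschitz coefficients. Near the boundary, the $L^2$ theory is presented in \cite{LRLR}. The $L^p$ theory is recent: Dehman, Ervedoza and Thabouti \cite{DET} obtained global estimates for the Laplacian, with weights that are constant on the boundary. Le Balc'h and Thabouti \cite[Theorems 2.1 and 2.2]{LT} then proved local estimates with boundary data and Lipschitz coefficients. They deduced interpolation inequalities, a spectral inequality, and results on control and stabilization with unbounded potentials.

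The proof in \cite[Sections 5--7]{LT}, which is the only one we know of, factorizes the conjugated operator by means of a complex square root and builds a parametrix with a turning point. The operators in this parametrix are then estimated one by one. This takes restriction estimates on a family of ellipsoids, pointwise kernel bounds and $TT^*$ arguments, and some of the kernel integrals are taken from \cite{DET} and from Thabouti's thesis.

The purpose of this note is to prove both theorems without that construction. We use the Fourier transform in all the variables, and only with linear weights, for which solving the equation is a division. No result of \cite{LT} or \cite{DET}, and no other Carleman estimate, is used.

\section{Main results and discussion}

Fix $r_0\in(0,\frac12]$, and let $\Omega=B_0(2r_0)\cap\{x_1>0\}$ and $\Gamma=B_0(2r_0)\cap\{x_1=0\}$, where $B_0(r)$ is the ball of radius $r$ centred at the origin. The outward normal on $\Gamma$ is $\nu=-e_1$. The real symmetric matrix $A=(a^{ij})$ satisfies
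\begin{equation}\label{hypA}
\Lambda_0|\xi|^2\leq A(x)\xi\cdot\xi\leq\Lambda_0^{-1}|\xi|^2,\qquad |A(x)-A(y)|\leq\Lambda_1|x-y|,\qquad x,y\in\overline\Omega,\ \xi\in\R^d,
\end{equation}
and $\varphi\in C^2([0,2r_0])$ satisfies
\begin{equation}\label{hypphi}
\varphi(0)=0,\qquad 0<\alpha_1\leq|\varphi'|\leq\alpha_2,\qquad\varphi''\geq\beta>0 .
\end{equation}
For $\varepsilon\in(0,1]$ and $x=(x_1,x')$, we put
\[
A_\varepsilon(x)=A(\varepsilon x),\qquad\Phi(x)=\varphi(x_1)-\tfrac\varepsilon2|x'|^2 .
\]

\subsection{Carleman estimates}

We consider functions $u\in H^1(\Omega)$ which vanish outside $B_0(r_0)$ and solve
\begin{equation}\label{eq}
-\dv(A_\varepsilon\nabla u)=f_2+f_p+\dv F\quad\text{in }\Omega,\qquad f_2\in L^2(\Omega),\ f_p\in L^p(\Omega),\ F\in L^2(\Omega;\C^d).
\end{equation}
Their Cauchy data are $g=u|_\Gamma$ and $h=(A_\varepsilon\nabla u+F)\cdot\nu\in H^{-1/2}(\Gamma)$, the latter being defined by Green's formula
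\begin{equation}\label{green}
\langle h,v|_\Gamma\rangle=\int_\Omega\big((A_\varepsilon\nabla u+F)\cdot\nabla v-(f_2+f_p)v\big)\,dx,\qquad v\in C_c^\infty(B_0(2r_0)).
\end{equation}

\begin{theorem}\label{thm1}
Assume \eqref{hypA} and \eqref{hypphi}. There are constants $C$, $\varepsilon_0\in(0,1]$ and $\tau_0\geq1$, determined by $d,\Lambda_0,\Lambda_1,\alpha_1,\alpha_2,\beta,r_0$, with the following property. If $0<\varepsilon\leq\varepsilon_0$, $\tau\geq\tau_0$, $\theta\in\{0,-\frac12\}$, and $u$ is as above, then
\begin{multline}\label{C1}
\tau^{\frac32}\|e^{\tau\Phi}u\|_{L^2(\Omega)}+\tau^{\frac12}\|e^{\tau\Phi}\nabla u\|_{L^2(\Omega)}\\
\leq C\Big(\|e^{\tau\Phi}f_2\|_{L^2(\Omega)}+\tau^{\frac34-\frac1{2d}}\|e^{\tau\Phi}f_p\|_{L^p(\Omega)}+\tau\|e^{\tau\Phi}F\|_{L^2(\Omega)}+\tau^{\frac34}\mathcal T\Big)
\end{multline}
and
\begin{multline}\label{C2}
\tau^{\frac34+\frac1{2d}}\|e^{\tau\Phi}u\|_{L^q(\Omega)}\\
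\leq C\Big(\|e^{\tau\Phi}f_2\|_{L^2(\Omega)}+\tau^{\frac34+\frac1{2d}}\|e^{\tau\Phi}f_p\|_{L^p(\Omega)}+\tau\|e^{\tau\Phi}F\|_{L^2(\Omega)}+\tau^{\frac34+\frac1{2d}}\mathcal T\Big),
\end{multline}
where
\begin{equation}\label{T}
\mathcal T=\tau^{\frac14}\|e^{\tau\Phi}g\|_{L^2(\Gamma)}+\|e^{\tau\Phi}g\|_{H^{1/2}(\Gamma)}+\tau^{-\frac12-\theta}\|e^{\tau\Phi}h\|_{H^\theta(\Gamma)} .
\end{equation}
\end{theorem}

When the weight increases away from the boundary, the Dirichlet trace suffices.

\begin{theorem}\label{thm2}
If moreover $\varphi'>0$, Theorem \ref{thm1} holds without the last term of \eqref{T}. In \eqref{C1}, the first term of \eqref{T} can be removed as well.
\end{theorem}

Theorem \ref{thm1} with $\varphi'<0$ contains \cite[Theorem 2.1]{LT}, and Theorem \ref{thm2} contains \cite[Theorem 2.2]{LT}. The dependence of the constants and the powers of $\tau$ are the same, with one exception. The norm $\|e^{\tau\Phi}g\|_{L^2(\Gamma)}$ carries the factor $\tau^{5/4}$ in \cite{LT}, whereas it carries the smaller factors $\tau$ in \eqref{C1} and $\tau^{1+\frac1{2d}}$ in \eqref{C2}. The applications in \cite{LT} depend on the parametrix only through these two theorems, and we do not repeat their derivation.

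\begin{remark}
In the statement of \cite[Theorem 2.1]{LT} the flux is printed as $(A_\varepsilon\nabla u-F)\cdot\nu$. This sign belongs to the convention of \cite[Sections 5 and 6]{LT}, where the operator is $+\dv(A_\varepsilon\nabla\cdot)$. For \eqref{eq} the flux is the one in \eqref{green}, and this is how the theorem is used in the proof of \cite[Lemma 3.1]{LT}. The two conventions are exchanged by changing the sign of the sources.
\end{remark}

\subsection{Proof strategies}

\noindent{\bf Strategy for Theorem \ref{thm1}.} We extend $u$ by zero, so that its Cauchy data become sources on $\{x_1=0\}$. For a constant matrix $A$ and a weight $e^{\zeta\cdot x}$, the Fourier transform reduces the equation to a multiplication by $Q(\xi+i\zeta)$, where $Q(z)=Az\cdot z$. This symbol has zeros. The main observation is that, for each $\xi'$, one of the two slopes $\zeta\pm\sqrt\tau e_1$ gives $|Q|\gtrsim\tau^{3/2}$ for every $\xi_1$. We divide by whichever symbol is large. The result is an estimate with the smaller of two linear weights on the left and both of them on the right.

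We then take for $\zeta$ the slope of a tangent plane of $\tau\Phi$ at a point of height $a$. In the normal direction, this plane falls below $\tau\Phi$ by at least $\frac\beta2\tau(x_1-a)^2$. This dominates the tilt $\pm\sqrt\tau(x_1-a)$, and it also localizes the estimate in $x_1$ without any cut-off. A tangential cut-off and one summation complete the proof.

Several ingredients are borrowed. Choosing a contour in one variable according to the other frequencies is the idea of H\"ormander's staircase for fundamental solutions, see \cite{GS}. Mitsis \cite{M} passed from the linear weights of \cite{KRS} to convex weights by summing over tangent planes, for the $L^p$--$L^q$ estimate of the Laplacian in $\R^d$; see \cite{Str,E} for earlier work on convex weights. Fourier norms weighted by the conjugated symbol are used by Haberman and Tataru \cite{HT}, and by Caro and Garc\'ia \cite{CG} for potentials carried by hypersurfaces. Inequality \eqref{emb2} below is a square-summed form of an estimate of Haberman \cite[Section 3]{H}, itself based on \cite{KRS}, and we prove it by the same two steps. The tangential localization at the scale $(\varepsilon\tau)^{-1/2}$ comes from \cite{DFLVW,LT}. What we add is the use of a pair of weights in this scheme, which yields the gain in $\tau$ and the boundary terms at once.
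\medskip

\noindent{\bf Strategy for Theorem \ref{thm2}.} In the constant coefficient estimate we replace the extension by zero with an odd extension, as in the method of images. This cancels $h$. The $L^2$ trace is then estimated by testing the equation against a single function.
\medskip

\noindent{\bf Outline.} Section \ref{sec3} treats constant coefficients and linear weights. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{sec4} and \ref{sec5}.
\medskip

\noindent{\bf Notations.}
\begin{itemize}
\item $X\lesssim Y$ means $X\leq CY$, with $C$ depending only on the parameters listed in Theorem \ref{thm1}, and $X\sim Y$ means $X\lesssim Y\lesssim X$. The $L^r$ norm is written $\|\cdot\|_r$. The product $z\cdot w$ is bilinear on $\C^d$.
\item $\hat v(\xi)=\int e^{-ix\cdot\xi}v(x)\,dx$ is the full Fourier transform, on $\R^d$ or on $\R^{d-1}$, and $\delta=\delta(x_1)$ is the Dirac mass in the normal variable.
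\item $H^s(\Gamma)$ is the space of restrictions of $H^s(\R^{d-1})$. On $\R^{d-1}$ we also use $\|w\|_{s,\kappa}=\|(\kappa+|\xi'|)^s\hat w\|_2$, for $\kappa\geq1$.
\end{itemize}

\section{Carleman estimates for constant coefficients}\label{sec3}

In this section $A$ is a constant matrix satisfying \eqref{hypA}, and $Q(z)=Az\cdot z$. We study the system
\begin{equation}\label{sys}
\nabla U=G+g\,\delta\,e_1,\qquad-\dv(AG+F)=f_2+f_p+h\,\delta\qquad\text{in }\mathcal D'(\R^d),
\end{equation}
where $U,G,F,f_2\in L^2(\R^d)$, $f_p\in L^p(\R^d)$, $g\in H^{1/2}(\R^{d-1})$ and $h\in H^{-1/2}(\R^{d-1})$ all have compact support. The reader should think of $U$ and $G$ as the extensions by zero of $u$ and $\nabla u$. Given a weight $W$, we measure the data by
\[
S(W)=\tau^{-1}\|Wf_2\|_2+\|WF\|_2,\qquad P(W)=\|Wf_p\|_p,\qquad B(W)=\|Wg\|_{\frac12,\sqrt\tau}+\|Wh\|_{-\frac12,\tau},
\]
with $W$ restricted to $\{x_1=0\}$ in $B(W)$, and we set
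\begin{equation}\label{M}
M_1=\tau^{\frac12}S+\tau^{\frac1{2q}}P+\tau^{\frac14}B,\qquad M_2=\tau^{\frac1{2q}}S+P+B .
\end{equation}

\begin{proposition}\label{prop}
There are $c_0>0$ and $\tau_1\geq1$, depending only on $d,\Lambda_0,\alpha_1,\alpha_2$, such that the following holds. Let $\tau\geq\tau_1$, and let $\zeta\in\R^d$ satisfy $\alpha_1\tau\leq|\zeta_1|\leq\alpha_2\tau$ and $|\zeta'|\leq c_0\tau$. Put $\zeta^\pm=\zeta\pm\sqrt\tau e_1$, let $W_\pm$ be any positive multiples of $e^{\zeta^\pm\cdot x}$, and let $\underline W=\min(W_+,W_-)$. Then every solution of \eqref{sys} satisfies
\begin{equation}\label{model}
\tau\|\underline WU\|_2+\|\underline WG\|_2\lesssim\sum_\pm M_1(W_\pm),\qquad\|\underline WU\|_q\lesssim\sum_\pm M_2(W_\pm).
\end{equation}
\end{proposition}

\subsection{Embeddings into $L^q$}

We use two classical results. The first is the Sobolev inequality $\|v\|_{L^r(\R^n)}\lesssim\||\xi|^s\hat v\|_2$, for $0<s<\frac n2$ and $\frac1r=\frac12-\frac sn$. The second is the Stein--Tomas theorem \cite{Stein,Tomas} in $\R^{d-1}$, whose endpoint exponent is $q$. After a dilation, it reads
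\begin{equation}\label{ST}
\Big\|\int_{|\xi'|=r}e^{ix'\cdot\xi'}\phi(\xi')\,d\sigma(\xi')\Big\|_{L^q(\R^{d-1})}\lesssim r^{\frac1q}\|\phi\|_{L^2(\{|\xi'|=r\})},\qquad r>0 .
\end{equation}

\begin{lemma}\label{lem1}
Let $\zeta\in\R^d\setminus\{0\}$, and write $z=\xi+i\zeta$ and $m(\xi)=|Q(z)|/|z|^2$. For $v\in L^2(\R^d)$ and $f\in L^p(\R^d)$,
\begin{align}
\|v\|_q&\lesssim\big\||\xi_1|^{\frac1d}|\xi'|^{1-\frac1d}\,\hat v\big\|_2,\label{emb1}\\
\|v\|_q&\lesssim\big\|m^{\frac1p}|z|\,\hat v\big\|_2,\label{emb2}\\
\big\|m^{-\frac1p}|z|^{-1}\hat f\big\|_2&\lesssim\|f\|_p.\label{emb3}
\end{align}
\end{lemma}

\begin{proof}
Let $V(\xi_1,x')$ be the Fourier transform of $v$ in $x_1$ alone. The Sobolev inequality in $x_1$ and Minkowski's inequality give
\begin{equation}\label{slice}
\|v\|_q^2\lesssim\int_\R|\xi_1|^{\frac2d}\,\|V(\xi_1,\cdot)\|_q^2\,d\xi_1 .
\end{equation}
The Sobolev inequality in $x'$, with $s=1-\frac1d$, now yields \eqref{emb1}.

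To prove \eqref{emb2} we may assume that $A=\mathrm{Id}$ and $\zeta=e_1$. Indeed, the substitution $\xi\mapsto A^{1/2}\xi$ changes the two sides by bounded factors, and the inequality is invariant under rotations and dilations of $(\xi,\zeta)$. Put $r=|\xi'|$ and $\omega=|\xi_1+i(1-r)|$. Then $|Q(z)|=\omega\,|\xi_1+i(1+r)|\geq\omega|z|$, so that
\[
m^{\frac1p}|z|\geq\omega^{\frac1p}|z|^{\frac1q}\geq\omega^{\frac1p}r^{\frac1q},\qquad\text{while}\qquad\int_0^\infty\omega^{-\frac2p}\,dr\lesssim|\xi_1|^{1-\frac2p}=|\xi_1|^{-\frac2d}.
\]
Polar coordinates, \eqref{ST} and the Cauchy--Schwarz inequality in $r$ give
\[
\|V(\xi_1,\cdot)\|_q\lesssim\int_0^\infty r^{\frac1q}\|\hat v(\xi_1,\cdot)\|_{L^2(\{|\xi'|=r\})}\,dr\lesssim|\xi_1|^{-\frac1d}\,\big\|m^{\frac1p}|z|\,\hat v(\xi_1,\cdot)\big\|_{L^2(\R^{d-1})}.
\]
Inserting this in \eqref{slice} proves \eqref{emb2}. Finally, \eqref{emb3} is the dual of \eqref{emb2}.
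\end{proof}

\subsection{Proof of Proposition \ref{prop}}

We take $c_0$ small and $\tau_1$ large, so that $|\zeta_1^\pm|\geq\alpha_1\tau/2$ and
\begin{equation}\label{transv}
\operatorname{sgn}(\zeta_1)\,(A\zeta^\pm)_1\gtrsim\tau .
\end{equation}

\noindent\textit{Step 1: choice of a weight for each tangential frequency.} Fix $\xi'$, and let $z^\pm=(s^\pm,\xi')+i\zeta^\pm$ with arbitrary $s^+,s^-\in\R$. Since $z^+-z^-=(s^+-s^-+2i\sqrt\tau)e_1$,
\[
|Q(z^+)-Q(z^-)|=|s^+-s^-+2i\sqrt\tau|\;\big|\big(A(z^++z^-)\big)_1\big|\geq4\sqrt\tau\,|(A\zeta)_1|,
\]
where each factor has been bounded from below by its imaginary part. Hence, if $|Q(z^+)|<2\sqrt\tau|(A\zeta)_1|$ for some $s^+$, then $|Q(z^-)|>2\sqrt\tau|(A\zeta)_1|$ for all $s^-$. Let $X_-$ be the open set of those $\xi'$ for which such an $s^+$ exists, and let $X_+$ be its complement. By \eqref{transv},
\begin{equation}\label{gap}
|Q(\xi+i\zeta^\pm)|\gtrsim\tau^{\frac32}\qquad\text{for }\xi\in\R\times X_\pm .
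\end{equation}
Let $\Pi_\pm$ be the Fourier multiplier with symbol $\mathbf 1_{X_\pm}(\xi')$. It commutes with $W_+/W_-$, which depends on $x_1$ only. Therefore $U=\sum_\pm W_\pm^{-1}\Pi_\pm(W_\pm U)$, and
\[
\underline W|U|\leq|\Pi_+(W_+U)|+|\Pi_-(W_-U)| .
\]
The same holds for $G$. We now fix a sign, write $W$, $X$, $\Pi$, $z=\xi+i\zeta^\pm$ and $m=|Q(z)|/|z|^2$ for the corresponding objects, and evaluate $S,P,B,M_1,M_2$ at $W$. It remains to show that
\begin{equation}\label{goal}
\tau\|\Pi(WU)\|_2+\|\Pi(WG)\|_2\lesssim M_1,\qquad\|\Pi(WU)\|_q\lesssim M_2 .
\end{equation}

\noindent\textit{Step 2: division by the symbol.} Write $\tilde U=\hat{WU}$, and similarly for the other functions; $\tilde g$ and $\tilde h$ depend on $\xi'$ only. The system \eqref{sys} becomes
\[
iz\tilde U=\tilde G+\tilde ge_1,\qquad-iz\cdot A\tilde G=R:=\tilde f_2+iz\cdot\tilde F+\tilde f_p+\tilde h .
\]
On $\R\times X$ this gives
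\begin{equation}\label{div}
\tilde U=\frac{R-i(Az)_1\,\tilde g}{Q(z)},\qquad\tilde G=\frac{izR+\big((Az)_1z-Q(z)e_1\big)\tilde g}{Q(z)} .
\end{equation}
The vector $(Az)_1z-Q(z)e_1$ is quadratic in $z$ and vanishes for $z'=0$, so it is $O(|z||z'|)$. With $\lambda=\tau+|\xi'|$, we have $|z|\sim|\xi_1|+\lambda$ and
\begin{equation}\label{ptw}
\tau|\tilde U|+|\tilde G|\lesssim m^{-1}H,\qquad H:=\frac{|R|+\lambda|\tilde g|}{|z|} .
\end{equation}
By Plancherel's theorem and \eqref{emb3}, the interior sources satisfy
\begin{equation}\label{src}
\big\||z|^{-1}(\tilde f_2+iz\cdot\tilde F)\big\|_2\lesssim S,\qquad\big\|m^{-\frac1p}|z|^{-1}\tilde f_p\big\|_2\lesssim P .
\end{equation}

We always have $m\lesssim1$. Conversely, $m\gtrsim1$ if $|\xi|\geq C_0\tau$ with $C_0$ large, because $\operatorname{Re}Q(z)\geq\Lambda_0|\xi|^2-C\tau^2$. For $c_0$ small, we also have $m\gtrsim1$ if $|\xi'|\leq c_0\tau$, because then $|z'|\leq4c_0|z_1|/\alpha_1$, while $|Q(z)|\geq\Lambda_0|z_1|^2-C|z||z'|$. We accordingly split $\R\times X$ into
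\[
N=\{\xi\in\R\times X:\ |\xi|\leq C_0\tau,\ |\xi'|\geq c_0\tau\}
\]
and the remaining set $N'$, on which $m\sim1$.
\medskip

\noindent\textit{Step 3: the region $N$.} Here $|z|\sim\lambda\sim|\xi'|\sim\tau$, so \eqref{ptw} also gives $m^{\frac1p}|z||\tilde U|\lesssim m^{-\frac1q}H$. By Plancherel's theorem and \eqref{emb2}, the frequencies in $N$ satisfy \eqref{goal} as soon as
\begin{equation}\label{onN}
\|m^{-1}H\|_{L^2(N)}\lesssim M_1,\qquad\|m^{-\frac1q}H\|_{L^2(N)}\lesssim M_2 .
\end{equation}
By \eqref{gap}, $\tau^{-1/2}\lesssim m\lesssim1$ on $N$. Thus
\[
m^{-1}\lesssim\tau^{\frac12},\qquad m^{-1}\lesssim\tau^{\frac1{2q}}m^{-\frac1p},\qquad m^{-\frac1q}\lesssim\tau^{\frac1{2q}},\qquad m^{-\frac1q}\lesssim m^{-\frac1p},
\]
and \eqref{src} shows that $f_2$, $F$ and $f_p$ contribute to \eqref{onN} at most the terms in $S$ and $P$ of \eqref{M}.

On $N$, the contribution of the boundary data to $H$ is at most $C\tau^{-1/2}b(\xi')$, where $b=\lambda^{-1/2}|\tilde h|+|\xi'|^{1/2}|\tilde g|$ satisfies $\|b\|_2\leq B$. For fixed $\xi'$, use the variable $t=\tau^{-2}\operatorname{Im}Q(z)=2\tau^{-2}A\zeta^\pm\cdot\xi$. It is an affine function of $\xi_1$, with $|dt/d\xi_1|\gtrsim\tau^{-1}$ by \eqref{transv}, and $|t|\lesssim m$ on $N$. Hence
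\[
\frac1\tau\int_\R\mathbf 1_N\,m^{-2s}\,d\xi_1\lesssim\int_{-C}^C\frac{dt}{(\tau^{-1/2}+|t|)^{2s}}\lesssim
\begin{cases}\tau^{1/2}&\text{if }s=1,\\ 1&\text{if }s=\frac1q<\frac12 .\end{cases}
\]
The boundary data therefore contribute $\tau^{1/4}B$ and $B$ respectively, and \eqref{onN} follows.
\medskip

\noindent\textit{Step 4: the elliptic region $N'$.} We have $\int|z|^{-2}d\xi_1\lesssim\lambda^{-1}$ and $\lambda\leq\sqrt\tau(\sqrt\tau+|\xi'|)$. With \eqref{src}, this gives
\[
\big\||z|^{-1}R\big\|_2\lesssim S+P+B,\qquad\big\||z|^{-1}\lambda\tilde g\big\|_2\lesssim\|\lambda^{\frac12}\tilde g\|_{L^2(\R^{d-1})}\leq\tau^{\frac14}B .
\]
By \eqref{ptw}, the frequencies in $N'$ satisfy the first estimate of \eqref{goal}. For the second one we use \eqref{emb1}. On $N'$, \eqref{div} gives
\[
|\xi_1|^{\frac1d}|\xi'|^{1-\frac1d}|\tilde U|\lesssim\frac{|R|}{|z|}+\frac{|\xi_1|^{\frac1d}|\xi'|^{1-\frac1d}}{|\xi|}\,|\tilde g|,
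\qquad\text{and}\qquad
\int_\R\frac{|\xi_1|^{\frac2d}|\xi'|^{2-\frac2d}}{|\xi|^2}\,d\xi_1=C|\xi'|
\]
since $d\geq3$. The $L^2(N')$ norm of the left-hand side is thus at most $C(S+P+B)\leq CM_2$. This proves \eqref{goal} and the proposition.\qed

\section{Variable coefficients: proof of Theorem \ref{thm1}}\label{sec4}

\subsection{The tangent lines of the weight}

For $a,t\in[0,2r_0]$, let
\[
D_a(t)=\tau\big(\varphi(t)-\varphi(a)-\varphi'(a)(t-a)\big)
\]
be the gap between $\tau\varphi$ and its tangent line at $a$. By \eqref{hypphi}, $\frac\beta2\tau(t-a)^2\leq D_a(t)\leq\alpha_2\tau|t-a|$. In particular,
\begin{equation}\label{tilt}
\sqrt\tau\,|t-a|\leq\tfrac12D_a(t)+\beta^{-1}.
\end{equation}

\begin{lemma}\label{lem2}
There are points $a_0,\dots,a_J\in[0,2r_0]$ such that the functions $D_j:=D_{a_j}$ satisfy
\[
\min_jD_j\leq1\qquad\text{and}\qquad\sum_je^{-D_j/2}\lesssim1\qquad\text{on }[0,2r_0].
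\]
\end{lemma}

A uniform grid of mesh $c\tau^{-1/2}$ would do if the constants were allowed to depend on $\max\varphi''$. The following choice avoids this dependence.

\begin{proof}
Let $a_0=0$. If $a_j<2r_0$, let $a_{j+1}$ be the largest $a\in[a_j,2r_0]$ such that $\min\{D_{a_j}(a),D_a(a_j)\}\leq1$. Every step which does not reach $2r_0$ has length at least $(\alpha_2\tau)^{-1}$, so the process stops at some $a_J=2r_0$. On $[a_j,a_{j+1}]$ the function $D_j$ increases and $D_{j+1}$ decreases, so one of them is at most $1$ on the whole interval. This is the first claim.

If $j+1<J$, maximality gives $D_j(a_{j+1})\geq1$ and $D_{j+1}(a_j)\geq1$. The affine function $D_j-D_{j+1}$ is then at most $-1$ on $[0,a_j]$ and at least $1$ on $[a_{j+1},2r_0]$. Iterating, we find $D_j\geq|j-k|-1$ on $[a_k,a_{k+1}]$ for all $j,k<J$. The second claim follows.
\end{proof}

\subsection{Localization and summation}

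\noindent\textit{Step 1: extension by zero.} We extend $A$ to $\R^d$ by composing it with the projection onto the convex set $\overline\Omega$, which preserves \eqref{hypA}. Fix $\chi_0\in C_c^\infty(B_0(2r_0))$ equal to $1$ near $\overline{B_0(r_0)}$. Replacing $v$ by $\chi_0v$ in \eqref{green}, we see that $(f_2,f_p,F,h)$ may be replaced by $(\chi_0f_2-\nabla\chi_0\cdot F,\chi_0f_p,\chi_0F,\chi_0h)$. We do so, and extend all the data by zero. The extensions by zero $U$ of $u$ and $G$ of $\nabla u$ then solve \eqref{sys} with the matrix $A_\varepsilon$.

From now on $S,P,B,M_1,M_2$ are evaluated at the weight $e^{\tau\Phi}$. The cut-off has increased $S$ and $P$ by at most a constant factor. Moreover $B\lesssim\mathcal T$, since $g=\chi_0g$ and $(\tau+|\xi'|)^{-1/2}\leq\tau^{-1/2-\theta}(1+|\xi'|)^\theta$. It is enough to prove
\begin{equation}\label{main}
E:=\tau\|e^{\tau\Phi}U\|_2+\|e^{\tau\Phi}G\|_2\lesssim M_1,\qquad\|e^{\tau\Phi}U\|_q\lesssim M_2 .
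\end{equation}
Indeed, $\frac1{2q}=\frac14-\frac1{2d}$, so multiplying by $\tau^{\frac12}$ and $\tau^{\frac34+\frac1{2d}}$ respectively gives \eqref{C1} and \eqref{C2}.
\medskip

\noindent\textit{Step 2: the local estimates.} Let $\rho=(\varepsilon\tau)^{-1/2}$, and fix $\eta\in C_c^\infty(\R^{d-1})$, equal to $1$ for $|x'|\leq1$ and supported in $\{|x'|<2\}$. For $0\leq j\leq J$ and $y\in\R^{d-1}$, put
\[
x_*=(a_j,y),\qquad A_*=A_\varepsilon(x_*),\qquad\zeta=\tau\nabla\Phi(x_*),\qquad\chi(x)=\eta\Big(\frac{x'-y}\rho\Big).
\]
The functions $U_*=\chi U$ and $G_*=\chi G+U\nabla\chi$ solve \eqref{sys} with the constant matrix $A_*$ and the data
\begin{equation}\label{locdata}
\begin{gathered}
F_*=\chi F+\chi(A_\varepsilon-A_*)G-UA_*\nabla\chi,\qquad f_{2,*}=\chi f_2-\nabla\chi\cdot(A_\varepsilon G+F),\\
f_{p,*}=\chi f_p,\qquad g_*=\chi g,\qquad h_*=\chi h,
\end{gathered}
\end{equation}
because $A_*G_*+F_*=\chi(A_\varepsilon G+F)$. All of them vanish unless $|y|\leq1+2\rho$, and in that case $|\zeta'|=\varepsilon\tau|y|\leq3\sqrt\varepsilon\,\tau$. For $3\sqrt\varepsilon\leq c_0$ and $\tau\geq\tau_1$, Proposition \ref{prop} thus applies with the weights
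\begin{equation}\label{W}
W_\pm=e^{\tau\Phi(x_*)+\zeta^\pm\cdot(x-x_*)}=e^{\tau\Phi}\exp\Big(\frac{|x'-y|^2}{2\rho^2}-D_j(x_1)\pm\sqrt\tau\,(x_1-a_j)\Big).
\end{equation}
On $\overline\Omega\cap\{|x'-y|\leq2\rho\}$, \eqref{tilt} and \eqref{hypA} give
\begin{equation}\label{compare}
e^{-\frac32D_j}e^{\tau\Phi}\lesssim W_\pm\lesssim e^{-\frac12D_j}e^{\tau\Phi},\qquad|A_\varepsilon-A_*|+\tau^{-1}|\nabla\chi|\lesssim\sqrt{\varepsilon/\tau}\,(1+D_j).
\end{equation}
Denote by $S_*,P_*,B_*$ the norms of the data \eqref{locdata} for either weight $W_\pm$. With $k_{j,y}=e^{-D_j/4}\mathbf 1_{|x'-y|\leq2\rho}$, we obtain
\begin{equation}\label{locS}
S_*\lesssim\Big\|k_{j,y}\,e^{\tau\Phi}\Big(\tau^{-1}|f_2|+|F|+\sqrt{\varepsilon/\tau}\,\big(\tau|U|+|G|\big)\Big)\Big\|_2,\qquad P_*\lesssim\|k_{j,y}\,e^{\tau\Phi}f_p\|_p .
\end{equation}
On the set $\Omega_{j,y}=\Omega\cap\{D_j\leq1,\ |x'-y|<\rho\}$ we have $U_*=U$, $G_*=G$ and $\underline W\gtrsim e^{\tau\Phi}$. Hence \eqref{model} yields
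\begin{equation}\label{local}
\begin{aligned}
\big\|e^{\tau\Phi}(\tau|U|+|G|)\big\|_{L^2(\Omega_{j,y})}&\lesssim\sum_\pm\big(\tau^{\frac12}S_*+\tau^{\frac1{2q}}P_*+\tau^{\frac14}B_*\big),\\
\|e^{\tau\Phi}U\|_{L^q(\Omega_{j,y})}&\lesssim\sum_\pm\big(\tau^{\frac1{2q}}S_*+P_*+B_*\big).
\end{aligned}
\end{equation}

\noindent\textit{Step 3: summation.} For a quantity $Z$ depending on $(j,y)$, set
\[
[Z]=\Big(\sum_j\rho^{1-d}\int_{\R^{d-1}}|Z(j,y)|^2\,dy\Big)^{1/2}.
\]
If $k=k(j,y,x)$ and $v=v(x)$, Minkowski's inequality gives $\big[\|kv\|_r\big]\leq\|[k]v\|_r$ for $r\leq2$, and the reverse inequality for $r\geq2$. By Lemma \ref{lem2}, $[\mathbf 1_{\Omega_{j,y}}]\gtrsim1$ and $[k_{j,y}]\lesssim1$ at every point of $\Omega$. So, once $[\,\cdot\,]$ is applied, the left-hand sides of \eqref{local} control those of \eqref{main}, and \eqref{locS} becomes
\begin{equation}\label{sumS}
[S_*]\lesssim S+\sqrt{\varepsilon/\tau}\,E,\qquad[P_*]\lesssim P .
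\end{equation}

We claim that $[B_*]\lesssim B$ as well. By \eqref{W} and \eqref{tilt}, on $\{x_1=0\}$ we have $W_\pm\chi=c_j^\pm\psi_ye^{\tau\Phi}$, where
\[
c_j^\pm\lesssim e^{-D_j(0)/2},\qquad\psi_y(x')=\psi\Big(\frac{x'-y}\rho\Big),\qquad\psi(x')=e^{|x'|^2/2}\eta(x').
\]
The numbers $c_j^\pm$ are square summable, uniformly, by Lemma \ref{lem2}. Since $\rho^{-1}\leq\sqrt\tau$, the claim follows from
\begin{equation}\label{avg}
\rho^{1-d}\int\|\psi_yw\|_{s,\kappa}^2\,dy\lesssim\|w\|_{s,\kappa}^2,\qquad s=\pm\tfrac12,\quad\kappa\geq\max(1,\rho^{-1}).
\end{equation}
To prove \eqref{avg}, write $\hat{\psi_yw}$ as a convolution and use Plancherel's theorem in $y$:
\[
\rho^{1-d}\int|\hat{\psi_yw}(\xi')|^2\,dy=C\int\rho^{d-1}\big|\hat\psi(\rho(\xi'-\sigma))\big|^2\,|\hat w(\sigma)|^2\,d\sigma .
\]
Then multiply by $(\kappa+|\xi'|)^{2s}\leq(\kappa+|\sigma|)^{2s}(1+\rho|\xi'-\sigma|)$ and integrate in $\xi'$, recalling that $\hat\psi$ is a fixed Schwartz function.
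\medskip

\noindent\textit{Step 4: absorption.} Applying $[\,\cdot\,]$ to \eqref{local} and using \eqref{sumS} and the claim, we get
\[
E\lesssim M_1+\sqrt\varepsilon\,E,\qquad\|e^{\tau\Phi}U\|_q\lesssim M_2+\tau^{\frac1{2q}-\frac12}E .
\]
Since $E$ is finite, the first inequality gives $E\lesssim M_1$ for $\varepsilon_0$ small. By \eqref{M}, $\tau^{\frac1{2q}-\frac12}M_1\leq M_2$. This proves \eqref{main} and Theorem \ref{thm1}.\qed

\section{Proof of Theorem \ref{thm2}}\label{sec5}

\noindent\textit{Step 1: removing the flux.} In Proposition \ref{prop}, assume that $\zeta_1>0$ and that all the functions are supported in $\{x_1\geq0\}$. We show that $h$ can then be omitted from \eqref{model}. Let
\[
Kx=x-\frac{2x_1}{a^{11}}Ae_1 .
\]
This reflection fixes $\{x_1=0\}$ pointwise and satisfies $K^2=\mathrm{Id}$, $K^Te_1=-e_1$ and $KA=AK^T$. By the chain rule, $U^\sharp=U\circ K$ and $G^\sharp=K^T(G\circ K)$ solve \eqref{sys} with the data $f_2\circ K$, $f_p\circ K$, $K(F\circ K)$, $-g$ and $h$. Therefore $(U-U^\sharp,G-G^\sharp)$ solves \eqref{sys} with $2g$ in place of $g$ and $0$ in place of $h$, and it coincides with $(U,G)$ for $x_1>0$. By \eqref{transv},
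\[
W_\pm(Kx)=W_\pm(x)\,e^{-2x_1(A\zeta^\pm)_1/a^{11}}\leq W_\pm(x)\qquad\text{for }x_1\geq0,
\]
so the weighted norms of the reflected sources are controlled by those of the original ones. Proposition \ref{prop}, applied to the difference, gives \eqref{model} without $h$.

If $\varphi'>0$, this applies to every local problem of Section \ref{sec4}. Hence \eqref{main} holds with $B=\|w\|_{\frac12,\sqrt\tau}$, where $w=e^{\tau\Phi}g$. This is the first assertion of the theorem. In particular,
\begin{equation}\label{almost}
E\lesssim\tau^{\frac12}S+\tau^{\frac1{2q}}P+\tau^{\frac14}\|w\|_{H^{1/2}}+\tau^{\frac12}\|w\|_2 .
\end{equation}

\noindent\textit{Step 2: removing the $L^2$ trace.} Define the smooth function $\gamma$ by $\hat\gamma=\mathbf 1_{|\xi'|\leq\sqrt\tau}\,\hat w$. Then
\begin{equation}\label{gam}
\|w-\gamma\|_2\lesssim\tau^{-\frac14}\|w\|_{H^{1/2}},\qquad\|\nabla\gamma\|_2\leq\sqrt\tau\,\|\gamma\|_2 .
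\end{equation}
Let $\phi(x')=e^{\tau\Phi(0,x')}\overline{\gamma(x')}$. We test the second equation of \eqref{sys}, with the matrix $A_\varepsilon$, against $x_1\phi$, and integrate the term $\phi A_\varepsilon e_1\cdot\nabla u$ by parts. As the test function vanishes on $\Gamma$, we obtain
\begin{equation}\label{test}
\int_\Gamma a^{11}_\varepsilon\,w\bar\gamma\,dx'=\int_\Omega\Big(x_1(A_\varepsilon\nabla u+F)\cdot\nabla\phi-u\dv(\phi A_\varepsilon e_1)+(F_1-x_1f_2)\phi\Big)dx-\int_\Omega x_1f_p\,\phi\,dx .
\end{equation}
Put $\mu=\varepsilon+\tau^{-1/2}$ and $\Theta=(1+\tau x_1)e^{-\alpha_1\tau x_1}(|\gamma|+\tau^{-1/2}|\nabla\gamma|)$. Since $\varphi(x_1)\geq\alpha_1x_1$ and $|x'|\leq1$ on $\Omega$, we have there
\[
(1+\tau x_1)|\phi|\leq e^{\tau\Phi}\Theta,\qquad(1+\tau x_1)(|\phi|+|\nabla\phi|)\lesssim\mu\tau\,e^{\tau\Phi}\Theta .
\]
By \eqref{gam}, $\|\Theta\|_{L^2(\Omega)}\lesssim\tau^{-1/2}\|\gamma\|_2$. The first integral on the right of \eqref{test} is therefore at most $C\tau^{-1/2}\|\gamma\|_2(\mu E+S)$ in modulus. By H\"older's inequality and the Sobolev inequality in the half-space, the second one is at most
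\[
P\,\big\|x_1e^{-\alpha_1\tau x_1}\gamma\big\|_{L^q(\{x_1>0\})}\lesssim P\,\big\|\nabla(x_1e^{-\alpha_1\tau x_1}\gamma)\big\|_{L^2(\{x_1>0\})}\lesssim\tau^{-\frac12}\|\gamma\|_2\,P .
\]
Since $w$ is supported in $\Gamma$, the integral on the left of \eqref{test} may be taken over $\R^{d-1}$, and its real part is at least $\Lambda_0\|\gamma\|_2^2-\Lambda_0^{-1}\|w-\gamma\|_2\|\gamma\|_2$. With \eqref{gam}, we conclude that
\[
\tau^{\frac12}\|w\|_2\lesssim\tau^{\frac14}\|w\|_{H^{1/2}}+\mu E+S+P .
\]
We insert this in \eqref{almost}, and absorb $\mu E$ by taking $\varepsilon_0$ small and $\tau_0$ large. Multiplying by $\tau^{1/2}$ gives \eqref{C1} with $\mathcal T=\|e^{\tau\Phi}g\|_{H^{1/2}(\Gamma)}$.\qed

\end{document}
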